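\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfp}{\mathbf{P}}
\newcommand{\bfe}{\mathbf{E}}
\newcommand{\ba}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}

\title{\bf A short proof of the box-crossing property\\ for random nodal lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Beffara and Gayet: the positive set and the zero set of the real Bargmann--Fock field cross every large dilate of a given quad with probability bounded below. The proof rests on one inequality between two consecutive scales, obtained by listing three things that a crossing of a square can do. The only probabilistic result we quote is Pitt's correlation inequality. For the positive set, the argument applies to every continuous centered stationary Gaussian field whose covariance is non-negative and has the symmetries of the square. For the zero set we assume in addition that the covariance is $o(|x|^{-2})$.
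\end{abstract}

\tableofcontents

\section{Introduction}

Beffara and Gayet~\cite{BG} proved that the nodal domains and nodal lines of the Bargmann--Fock field cross arbitrarily large copies of a given shape, with a probability that does not tend to zero. In this paper we give a new proof of their theorem, which quotes no box-crossing theorem and no decoupling inequality. We begin with some background. We then state the result, describe the argument and compare it with the earlier ones.

\paragraph{Random nodal sets.}
The zero set of a planar Gaussian field with decaying correlations is expected to look, on large scales, like the interfaces of critical percolation. Bogomolny and Schmit~\cite{BS} proposed this picture for random waves; see~\cite{Beliaev} for a survey. The first crossing estimates were obtained in~\cite{BG}, for non-negative covariances decaying like $|x|^{-\alpha}$ with $\alpha$ about $325$. The requirement was lowered to $\alpha>16$ by Beliaev and Muirhead~\cite{BM} and to $\alpha>4$ by Rivera and Vanneuville~\cite{RV}. Muirhead and Vanneuville~\cite{MV} reached $\alpha>2$ for fields with a suitable white noise representation.

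\paragraph{Percolation.}
Russo~\cite{Russo} and Seymour and Welsh~\cite{SW} showed how to pass from crossings of squares to crossings of long rectangles in Bernoulli percolation. They condition on the lowest crossing, which is of little use for an analytic field. Following work of Bollob\'as and Riordan~\cite{BR}, Tassion~\cite{Tassion} found a multiscale argument that uses positive association, symmetry and approximate independence. All the crossing estimates listed above rely on it. K\"ohler-Schindler and Tassion~\cite{KST} later removed the independence hypothesis. Their theorem gives crossings of the positive set of a Gaussian field with no assumption of decay, see~\cite[\S 2.3]{DRRV}.

\paragraph{The main result.}
Let $(a_{ij})_{i,j\geq 0}$ be independent standard normal variables. Almost surely, the series
\begin{equation}\label{BF}
f(x)=\sum_{i,j\geq 0}a_{ij}\,\frac{x_1^i\,x_2^j}{\sqrt{i!\,j!}},\qquad x=(x_1,x_2)\in\R^2,
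\end{equation}
converges locally uniformly. Its sum is the real Bargmann--Fock function. A \emph{quad} is a triple $(U,\gamma,\gamma')$, where $U\subset\R^2$ is a bounded connected open set with smooth boundary, and $\gamma,\gamma'\subset\partial U$ are disjoint compact arcs of positive length.

\begin{theorem}[Beffara--Gayet]\label{main}
Let $f$ be given by~\eqref{BF}. For every quad $(U,\gamma,\gamma')$ there are $c>0$ and $s_0>0$ such that:
\begin{enumerate}
\item for all $s>0$, with probability at least $c$, some connected component of the set $\{x\in\bar U: f(sx)>0\}$ meets both $\gamma$ and $\gamma'$;
\item for all $s\geq s_0$, with probability at least $c$, some connected component of the set $\{x\in\bar U: f(sx)=0\}$ meets both $\gamma$ and $\gamma'$.
\end{enumerate}
\end{theorem}

\begin{remark}
We obtain this as a case of Theorem~\ref{general}, which concerns general stationary fields. It requires neither differentiability nor non-degeneracy, and it uses the decay of the covariance only for the second assertion.
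\end{remark}

\paragraph{Some heuristics.}
Suppose that long rectangles are rarely crossed at the scales $w$ and $2w$, but that a small box has a fair chance of being joined to a distant line by a positive horizontal arm, inside a strip of half-width $w$. Place a square of side $4w$ so that the box lies below its center. This square has a positive vertical crossing with probability $1/2$. The crossing rarely starts far from the middle of the bottom side, since together with a horizontal crossing it would then form a long path. It rarely passes beside the box, since together with the arm it would again form a long path. Hence it usually hits the box. Its upper part is then an arm of the same shape as before, twice as large and turned by a right angle.

Arms therefore propagate, without loss of probability, through any range of scales at which long crossings are rare. We take the box at the last scale where long crossings are not rare. A circuit around the box then joins two opposite arms into a long crossing.

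A nodal line is found between a positive and a negative crossing. These two events are negatively correlated. A small perturbation of the field reverses the sign of the correlation, and the FKG inequality then applies once more.

\paragraph{Comparison with earlier proofs.}
The shortest route to Theorem~\ref{main} that we know in the literature combines~\cite{KST} with a decoupling inequality from~\cite{MV} or~\cite{Muirhead}. We borrow ideas from all three papers.

The plan of going down to the last good scale, carrying a connection up through the bad scales by means of the FKG inequality, and closing it at the good scale, is that of K\"ohler-Schindler and Tassion. The connection they carry is a \emph{quasi-crossing}, made of two small pinned paths attached to opposite sides of a large rectangle. Their proof needs a comparison of crossings with arm and bridge events, a topological corridor lemma, a construction of quasi-crossings from six arms, and a cascading lemma. Our contribution is Lemma~\ref{key}, which carries a single arm and makes these four steps unnecessary. It starts from a lower bound for squares, which is available here by symmetry. The theorem of~\cite{KST} is more general, since it assumes no such bound.

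Adding $\pm\sqrt\kappa\, Z$ to a Gaussian field on two sets, in order to fix the sign of the cross-covariances, is a step in Muirhead's proof of his sprinkled decoupling inequality~\cite[Theorem~1.1]{Muirhead}. Removing a small shift by a Cameron--Martin estimate is an idea of~\cite{MV}. In Proposition~\ref{opposite} we combine the two by taking the perturbation in the Cameron--Martin space from the start. No truncation of the field and no covariance formula is then needed.

\paragraph{Structure of the article.}
Section~\ref{sec:rsw} proves the box-crossing property under three abstract conditions. Section~\ref{sec:gauss} checks them for Gaussian fields and treats crossings of opposite signs. Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.

\section{A box-crossing theorem}\label{sec:rsw}

\subsection{Statement}

\paragraph{Notation and conditions.}
In this section $f$ is a random continuous function on $\R^2$, not necessarily Gaussian.
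\begin{itemize}
\item For $r,w>0$ we write $B_r=[-r,r]^2$ and $\Sigma_w=\R\times[-w,w]$.
\item A path is \emph{positive} if $f>0$ along it. We denote by $p(a,b)$ the probability that $[0,a]\times[0,b]$ contains a positive path joining its left and right sides. It is non-increasing in $a$ and non-decreasing in $b$.
\item A \emph{positive event} is an event of the form $\{f>0\text{ on some member of }\mathcal K\}$, where $\mathcal K$ is a deterministic family of compact sets. Such events are increasing, open for locally uniform convergence, and stable under finite intersections. The existence of a positive path with prescribed geometric properties is a positive event.
\item A \emph{topological rectangle} is the image of $[-1,1]^2$, with its four marked sides, under a homeomorphism of the plane. A \emph{crossing} of it is a path inside it that joins its left and right sides.
\end{itemize}
We use two classical facts about a topological rectangle $Q$.
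\begin{itemize}
\item[(T1)] Two paths in $Q$ whose endpoints alternate along $\partial Q$ intersect.
\item[(T2)] If $F\subset Q$ is closed, then either a connected component of $F$ meets the left and right sides, or a path in $Q\setminus F$ joins the bottom and top sides.
\end{itemize}
(To get the second one, apply the Hex theorem~\cite{Gale} to the cells of a fine tiling, colored according to whether they meet $F$, and take a Hausdorff limit.)

\begin{definition}\label{conditions}
We say that $f$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item (FKG inequality) $\bfp[\ba\cap\bb]\geq\bfp[\ba]\,\bfp[\bb]$ for all positive events $\ba$ and $\bb$.
\item (Symmetries) The law of $f$ is invariant under translations, the quarter-turn about the origin, and the reflections in the axes.
\item (Points and squares) $\bfp[f(0)>0]\geq 1/2$, and $p(a,a)\geq 1/2$ for all $a>0$.
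\end{enumerate}
\end{definition}

\begin{theorem}\label{rsw}
There is a universal constant $c_*>0$ such that $p(3n,2n)\geq c_*$ for every admissible $f$ and every real $n>0$.
\end{theorem}

From now on in this section, $f$ is admissible. The proof involves two probabilities:
\begin{align*}
g(w)&=\bfp\big[\text{a positive path in $\Sigma_w$ joins $(-\infty,0]\times\{-w\}$ to the line $\{x_1=7w/6\}$}\big],\\
e_r(w)&=\bfp\big[\text{a positive path in $\Sigma_w$ joins $B_r$ to the line $\{x_1=3w/2\}$}\big].
\end{align*}
We call the corresponding events $\mathcal G_w$ and $\mathcal E_{r,w}$. A path as in $\mathcal E_{r,w}$ is called an \emph{arm}.

\subsection{Gluing}

The two constructions of the next lemma are standard; compare~\cite[Lemma~1]{KST}.

\begin{lemma}\label{glue}
For all $b,d,w>0$ and every integer $k\geq1$,
\[
p(b+kd,b)\geq\big(p(b+d,b)/2\big)^k\qquad\text{and}\qquad p(7w/3,2w)\geq g(w)^2 .
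\]
\end{lemma}

\begin{proof}
The rectangles $[0,b+kd]\times[0,b]$ and $[kd,b+(k+1)d]\times[0,b]$ overlap in a square, and a vertical crossing of this square joins their horizontal crossings. The first inequality follows by FKG and induction on $k$.

Let $\ell=7w/6$. With probability at least $g(w)^2$, the event $\mathcal G_w$ and its mirror image in the vertical axis both occur. Stop each of the two paths when it first reaches its target line $\{x_1=\pm\ell\}$. If one of them also meets the other line, it contains a crossing of $R=[-\ell,\ell]\times[-w,w]$. Otherwise both lie in $R$. The one that ends on the right side starts weakly to the left of the one that ends on the left side. They intersect by (T1), so their union contains a crossing of $R$.
\end{proof}

\subsection{From one scale to the next}

\begin{lemma}\label{key}
For all $r,w>0$ such that $e_r(w)>0$,
\[
e_r(2w)\ \geq\ \frac12-4\,g(2w)-\frac{2\,g(w)}{e_r(w)} .
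\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \sh/\lab in {0/a,5.2/b,10.4/c}{
  \begin{scope}[xshift=\sh cm]
  \fill[black!8] (-2,-1) rectangle (2,1);
  \draw (-2,-1) rectangle (2,3);
  \draw[fill=black!35] (-0.25,-0.25) rectangle (0.25,0.25);
  \draw[line width=2.5pt] (-0.333,-1) -- (0.333,-1);
  \node at (0,-1.5) {(\lab)};
  \end{scope}}
\draw[red,thick] plot[smooth] coordinates {(0.1,-1) (-0.4,-0.55) (0,0) (0.7,0.8) (-0.5,1.9) (0.4,3)};
\begin{scope}[xshift=5.2cm]
\draw[red,thick] plot[smooth] coordinates {(-1.1,-1) (-1.4,0) (-0.6,1.2) (-1.1,2.2) (-0.7,3)};
\draw[blue,thick,dashed] plot[smooth] coordinates {(-2,1.5) (-0.8,1.8) (0.6,1.4) (2,2)};
\end{scope}
\begin{scope}[xshift=10.4cm]
\draw[red,thick] plot[smooth] coordinates {(0.1,-1) (0.8,-0.4) (0.7,0.4) (0.2,1) (-0.6,1.9) (0.2,3)};
\draw[blue,thick,dashed] plot[smooth] coordinates {(0.25,0) (0.6,-0.15) (1.1,0.3) (1.5,0.1)};
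\draw[dotted,thick] (1.5,-1) -- (1.5,1);
\end{scope}
\end{tikzpicture}
\caption{The three cases for a vertical crossing of $S$ (solid). The strip $\Sigma_w$ is shaded, the small square is $B_r$ and the thick segment is $I$. The dashed paths are added by the FKG inequality.}
\label{fig}
\end{figure}

\begin{proof}
Let $S=[-2w,2w]\times[-w,3w]$ and $I=[-w/3,w/3]\times\{-w\}$. Say that a path in $\Sigma_w$ \emph{blocks on the right} if it meets every curve in $\Sigma_w$ that starts in $B_r$ and along which $x_1\to+\infty$. Define blocking on the left symmetrically.

With probability at least $1/2$, the square $S$ contains a positive path from its bottom side to its top side. Let $\eta\subset\Sigma_w$ be the part of this path up to its first visit to $\{x_2=w\}$. If $\eta$ avoids $B_r$, it blocks on at least one side. Otherwise two curves avoiding $\eta$, joined inside the convex set $B_r\cap\Sigma_w$, would connect the two ends of the strip, against (T1). Hence one of the following three events occurs (Figure~\ref{fig}).

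\medskip
(a) \emph{A positive vertical crossing of $S$ meets $B_r$.} Then a positive path in $\{|x_1|\leq 2w\}$ joins $B_r$ to the line $\{x_2=3w\}$. This is the event $\mathcal E_{r,2w}$ turned by a right angle, so (a) has probability at most $e_r(2w)$.

\medskip
(b) \emph{A positive vertical crossing of $S$ starts outside $I$.} Let $\mathcal V$ be the event that one starts to the left of $I$. If in addition $S$ has a positive horizontal crossing, then a positive path in $\R\times[-w,3w]$ joins $(-\infty,-w/3]\times\{-w\}$ to the line $\{x_1=2w\}$. Since $2w+w/3=\frac76\cdot 2w$, this is a translate of $\mathcal G_{2w}$. By FKG, $\frac12\bfp[\mathcal V]\leq g(2w)$. By reflection, (b) has probability at most $4g(2w)$.

\medskip
(c) \emph{A positive path in $\Sigma_w$ starts in $I$ and blocks on one side.} Let $\mathcal F$ be the event that such a path $\eta$ blocks on the right. Suppose that $\mathcal E_{r,w}$ also occurs, and prolong the arm from its endpoint by a horizontal half-line going to the right. The path $\eta$ meets either the arm or the half-line. In both cases a positive path in $\Sigma_w$ joins $I$ to the line $\{x_1=3w/2\}$. Since $3w/2-w/3=7w/6$, a translate of $\mathcal G_w$ occurs. By FKG, $\bfp[\mathcal F]\,e_r(w)\leq g(w)$. By reflection, (c) has probability at most $2g(w)/e_r(w)$.

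\medskip
The three bounds add up to at least $1/2$, which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{rsw}}

\begin{proof}
Call a scale $w$ \emph{good} if $g(w)\geq 1/48$. All small scales are good, because $g(w)\geq\bfp[f>0\text{ on }B_{2w}]$ and this tends to $\bfp[f(0)>0]\geq1/2$ as $w\to0$. Fix $n>0$ and let $m$ be the largest good scale among $n,n/2,n/4,\dots$ By Lemma~\ref{glue}, with $b=2m$, $d=m/3$ and $k=30$,
\begin{equation}\label{good}
p(12m,2m)\geq c_1:=(2\cdot48^2)^{-30}.
\end{equation}
If $m\geq n/4$, this gives $p(3n,2n)\geq c_1$. Assume now that $m\leq n/8$, and put $r=3m$.

The point $(3m,0)$ lies in $B_r$ and on the target line of $\mathcal E_{r,2m}$, so $e_r(2m)\geq1/2$. For $w=2m,4m,\dots,n/2$, neither $w$ nor $2w$ is good. For these $w$, Lemma~\ref{key} gives
\[
e_r(w)\geq\frac14\quad\Longrightarrow\quad e_r(2w)\geq\frac12-\frac4{48}-\frac8{48}=\frac14 .
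\]
Therefore $e_r(n)\geq1/4$.

By~\eqref{good} and FKG, the following events occur together with probability at least $c_1^4/16$: the event $\mathcal E_{r,n}$, its mirror image in the vertical axis, and positive lengthwise crossings of the four $10m\times2m$ rectangles that make up the annulus between $B_{3m}$ and $B_{5m}$. These four crossings form a connected subset of $B_{5m}\subset\Sigma_n$ that meets every path from $B_{3m}$ to the outside of $B_{5m}$. In particular it meets both arms. Thus a positive path in $\Sigma_n$ joins the lines $\{x_1=\pm3n/2\}$, and the theorem holds with $c_*=c_1^4/16$.
\end{proof}

\begin{corollary}\label{tube}
For every topological rectangle $Q$ there is $c(Q)>0$ such that, for every admissible $f$ and every $s>0$, the set $sQ$ has a positive crossing with probability at least $c(Q)$.
\end{corollary}

\begin{proof}
Write $Q=\Phi([-1,1]^2)$. Follow the curve $\Phi([-2,2]\times\{0\})$ by a chain of squares $q_0,\dots,q_N$ of a fine grid, in which consecutive squares share a side. If the mesh is small enough, the chain lies in $\Phi(\R\times(-1,1))$, with $q_0\subset\Phi(\{x_1<-1\})$ and $q_N\subset\Phi(\{x_1>1\})$.

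Require positive crossings of every square $sq_i$ in both directions, and of every domino $s(q_i\cup q_{i+1})$ lengthwise. By Theorem~\ref{rsw} and Lemma~\ref{glue}, each domino is crossed with probability at least $(c_*/2)^2$. By FKG, all the crossings exist with probability at least $4^{-N-1}(c_*/2)^{2N}$. Their union contains a path from $sq_0$ to $sq_N$, and a part of this path is a crossing of $sQ$.
\end{proof}

\section{Gaussian fields}\label{sec:gauss}

\subsection{Conditions on the covariance}

Let now $f$ be a centered, stationary, almost surely continuous Gaussian field on $\R^2$. Write $\bfe[f(x)f(y)]=K(x-y)$. The function $K$ is continuous, and we normalize it by $K(0)=1$. We consider three conditions:
\begin{align}
&\text{(Positivity)} && K\geq0, \label{pos}\\
&\text{(Symmetry)} && K(x_1,x_2)=K(x_1,-x_2)=K(-x_2,x_1), \label{sym}\\
&\text{(Decay)} && |x|^2K(x)\to0\quad\text{as }|x|\to\infty. \label{dec}
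\end{align}

\subsection{The FKG inequality}

\begin{theorem}[Pitt~\cite{Pitt}]\label{pitt}
Let $X$ be a Gaussian vector in $\R^k$ whose covariances are all non-negative. If $A,B\subset\R^k$ are Borel sets that are increasing for the coordinatewise order, then $\bfp[X\in A\cap B]\geq\bfp[X\in A]\,\bfp[X\in B]$.
\end{theorem}

\begin{lemma}\label{fkg}
Let $X$ be a continuous Gaussian field with non-negative covariance on a closed set $D\subset\R^2$. Then the positive events of $X$ satisfy the FKG inequality.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $D$ is compact. Let $X_k=\sum_iX(z_i)\chi_i$, where $(\chi_i)$ is a finite continuous partition of unity on $D$ and $\chi_i$ is supported within distance $1/k$ of a point $z_i\in D$. Then $X_k\to X$ uniformly. We can therefore choose $\delta_k\to0$ so that $Y_k=X_k-\delta_k$ satisfies $\bfp[Y_k\leq X\text{ on }D]\to1$.

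The field $Y_k$ is an increasing function of finitely many values of $X$, so its positive events satisfy the FKG inequality by Theorem~\ref{pitt}. Let $\ba$ be a positive event. If $X\in\ba$, then $Y_k\in\ba$ for large $k$, because $\ba$ is open. If $X\notin\ba$, then $Y_k\notin\ba$ whenever $Y_k\leq X$. Hence $\mathbf 1_\ba(Y_k)\to\mathbf 1_\ba(X)$ in probability, and the inequality passes to the limit.
\end{proof}

\subsection{Crossings of squares}

The next lemma is the one-dimensional case of the Cameron--Martin estimate.

\begin{lemma}\label{shift}
Let $\varphi$ be a bounded measurable function with compact support. Put $h=K*\varphi$ and $\sigma^2=\int\varphi h$. For every real random variable $Y$ independent of $f$ and every Borel set $\ba$ of continuous functions,
\[
\big|\bfp[f+Yh\in\ba]-\bfp[f\in\ba]\big|\leq\sigma\,\bfe|Y| .
\]
\end{lemma}

\begin{proof}
The Gaussian variable $\xi=\int\varphi f$ has variance $\sigma^2$, and $\bfe[f(x)\xi]=h(x)$. If $\sigma=0$, then $h=0$. Otherwise $f-\xi h/\sigma^2$ is uncorrelated with $\xi$, hence independent of it. Adding $yh$ to $f$ thus amounts to replacing $\xi$ by $\xi+y\sigma^2$. The laws of these two variables are at total variation distance at most $\sigma|y|$. It remains to average over $y=Y$.
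\end{proof}

\begin{lemma}\label{admissible}
If \eqref{pos} and \eqref{sym} hold, then $f$ and $-f$ are admissible.
\end{lemma}

\begin{proof}
The fields $f$ and $-f$ have the same law, which is determined by $K$. In view of Lemma~\ref{fkg}, only the bound for squares needs a proof. Let $Q=[0,a]^2$ and $h=K*\mathbf 1_Q$, so that $h>0$ on $Q$. Apply (T2) to $Q\cap\{f\geq0\}$. The second alternative is a vertical crossing on which $f<0$, and it has probability $p(a,a)$ by symmetry. In the first alternative, for every $t>0$, the relatively open set $Q\cap\{f+th>0\}$ contains a connected set meeting the left and right sides, and hence contains a crossing. By Lemma~\ref{shift}, $1\leq 2p(a,a)+\sigma t$. Let $t\to0$.
\end{proof}

\subsection{Crossings of opposite signs}

\begin{proposition}\label{opposite}
Assume \eqref{pos} and \eqref{dec}, and let $Q^+,Q^-$ be disjoint non-empty compact sets. For $s>0$, let $\ba_s$ be a positive event of $f|_{sQ^+}$ and $\bb_s$ a positive event of $-f|_{sQ^-}$. Then, as $s\to\infty$,
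\[
\bfp[\ba_s\cap\bb_s]\geq\bfp[\ba_s]\,\bfp[\bb_s]-o(1).
\]
\end{proposition}

\begin{proof}
Let $2\rho$ be the distance between $Q^+$ and $Q^-$, and let $T^\pm$ be the open $\rho$-neighborhood of $Q^\pm$. Put
\[
M=\int_{|z|<\rho s}K(z)\,dz,\qquad \kappa=\sup_{|z|\geq\rho s}K(z),\qquad v=\operatorname{area}(sT^+\cup sT^-).
\]
The number $M$ is positive and non-decreasing in $s$, and $\kappa v\to0$ by~\eqref{dec}. Take $s$ so large that $\kappa v\leq M/2$.

Let $h$ and $\sigma$ be as in Lemma~\ref{shift}, with $\varphi=\mathbf 1_{sT^+}-\mathbf 1_{sT^-}$. The disc of radius $\rho s$ about a point of $sQ^\pm$ lies in $sT^\pm$ and misses $sT^\mp$. Hence
\[
\pm h\geq M-\kappa v\geq M/2\quad\text{on }sQ^\pm .
\]
Moreover $|h|\leq M+\kappa v\leq 3M/2$ everywhere, so $\sigma^2\leq 3Mv/2$.

Let $Z$ be a standard normal variable independent of $f$. Put $t=2\sqrt\kappa/M$ and $\tilde f=f+tZh$. The covariance of $\tilde f$ is $K(x-y)+t^2h(x)h(y)$. It is non-negative when $x$ and $y$ belong to the same set $sQ^\pm$. When they belong to different ones, it is at most $\kappa-t^2M^2/4=0$. So the field equal to $\tilde f$ on $sQ^+$ and to $-\tilde f$ on $sQ^-$ has non-negative covariance, and Lemma~\ref{fkg} gives
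\[
\bfp[\tilde f\in\ba_s\cap\bb_s]\geq\bfp[\tilde f\in\ba_s]\,\bfp[\tilde f\in\bb_s].
\]
By Lemma~\ref{shift}, replacing $\tilde f$ by $f$ changes each of these three probabilities by at most $\sigma t\leq\sqrt{6\kappa v/M}$, which tends to $0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We can now prove the general form of the result.

\begin{theorem}\label{general}
Let $(U,\gamma,\gamma')$ be a quad. There is $c>0$, depending only on the quad, such that the following holds for every centered stationary continuous Gaussian field $f$ on $\R^2$ with $K(0)=1$ that satisfies \eqref{pos} and \eqref{sym}.
\begin{enumerate}
\item For all $s>0$, with probability at least $c$, some connected component of the set $\{x\in\bar U:f(sx)>0\}$ meets both $\gamma$ and $\gamma'$.
\item If \eqref{dec} also holds, then for all large enough $s$ the same is true of the set $\{x\in\bar U:f(sx)=0\}$.
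\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The function~\eqref{BF} has covariance $e^{\langle x,y\rangle}$. Multiplying it by $e^{-|x|^2/2}$ changes neither its sign nor its zeros. It produces the stationary field with $K(x)=e^{-|x|^2/2}$, which satisfies \eqref{pos}, \eqref{sym} and \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Join an interior point of $\gamma$ to an interior point of $\gamma'$ by a smooth simple arc through $U$, transverse to $\partial U$ at its ends. Thickening this arc gives a topological rectangle $Q=\Phi([-1,1]^2)\subset\bar U$ whose left side lies in $\gamma$ and whose right side lies in $\gamma'$. (The parametrization $\Phi$ extends to the plane by the Schoenflies theorem.) Let
\[
Q^+=\Phi\big([-1,1]\times[\tfrac12,1]\big),\qquad Q^-=\Phi\big([-1,1]\times[-1,-\tfrac12]\big).
\]
Let $\ba_s$ be the event that $sQ^+$ has a crossing on which $f>0$, and $\bb_s$ the event that $sQ^-$ has a crossing on which $f<0$. By Lemma~\ref{admissible} and Corollary~\ref{tube}, both have probability at least $c_0=\min(c(Q^+),c(Q^-))$ for all $s>0$. The bound for $\ba_s$ proves the first assertion.

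Assume~\eqref{dec}. By Proposition~\ref{opposite}, $\bfp[\ba_s\cap\bb_s]\geq c_0^2/2$ for large $s$. On this event, every path from the bottom to the top of $sQ$ meets both crossings, by (T1), and therefore contains a zero of $f$. By (T2), some connected component of $sQ\cap\{f=0\}$ meets the left and right sides of $sQ$, hence $s\gamma$ and $s\gamma'$. Both assertions hold with $c=c_0^2/2$.
\end{proof}

\begin{remark}
The general statement of Beffara and Gayet~\cite[Theorem~4.9]{BG} assumes a $C^3$ non-degenerate field with polynomial decay of high degree. In the 2016 preprint its hypotheses mention only the reflection symmetry, but its proof also uses invariance under the quarter-turn, to compute the crossing probability of a square. That invariance is listed explicitly in later accounts such as~\cite{RV}. With it, their statement is contained in Theorem~\ref{general}. We make no claim for fields that lack it.
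\end{remark}

\end{document}
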